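\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\HL}{H^{\mathrm{Lan}}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Rea}{\operatorname{Re}}

\title{Infinitely many crossings in a fixed magnetic double well:\\
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
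\maketitle

\begin{abstract}
Buck, Fefferman, G\'omez-Serrano, Hayat, Shapiro and Weinstein recently found
a smooth, compactly supported well, independent of the coupling $\lambda$ and
of the separation, whose magnetic double well has a degenerate ground state
along a sequence $\lambda\to\infty$. The ground state changes parity, and the
hopping coefficient vanishes, infinitely often. We give a short,
self-contained proof of their theorem. We attach to a radial core a sequence
of ever smaller pairs of bumps. On a long interval of couplings only one pair
matters, and it acts as two point sources. No oscillatory integral has to be
evaluated, and the maximum principle takes the place of semiclassical
expansions.
\end{abstract}
\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

Consider a charged particle in the plane, in a uniform magnetic field of
strength $b\lambda$, where $b>0$ is fixed and the coupling $\lambda$ is large.
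Write $P=-i\nabla$, $x^\perp=(-x_2,x_1)$ and $x\wedge y=x_1y_2-x_2y_1$. A
potential $v\in C_c^\infty(\R^2;[-1,0])$ and a vector $d=(L,0)$ determine the
one-well and double-well operators
\begin{align*}
 h_v(\lambda)&=\Bigl(P-\frac{b\lambda}2x^\perp\Bigr)^2+\lambda^2v(x),\\
 H_v(\lambda)&=\Bigl(P-\frac{b\lambda}2x^\perp\Bigr)^2+\lambda^2(v^L+v^R),
 \qquad v^L(x)=v(x+d),\quad v^R(x)=v(d-x).
\end{align*}
The rate of tunneling between the wells is measured by the gap between the two
lowest eigenvalues $E_0(\lambda)\le E_1(\lambda)$ of $H_v(\lambda)$, counted
with multiplicity.

Without a magnetic field this gap is positive. Helffer and Sj\"ostrand
\cite{HS87} showed that in a weak field two tunneling paths can cancel, and
flux-induced crossings for three radial wells appear in \cite{HKS}. For two
radial wells in the present scaling the gap stays open
\cite{FSW22,HK24,Mor24}. Lower bounds without radial symmetry, valid outside
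exceptional sets of couplings or separations, are proved in
\cite{FSW-lower,FKSW}. Fefferman, Shapiro and Weinstein
\cite{FSW-PNAS,FSW-absence} closed the gap by surrounding a radial well with
tiny $\lambda$-dependent bumps, which they named \emph{sophons}. They
conjectured that a single $\lambda$-independent potential can close it
infinitely often. This was proved by Buck, Fefferman, G\'omez-Serrano, Hayat,
Shapiro and Weinstein \cite{BFGHSW}, whose proof is the only one we know of.
The purpose of this paper is to give a simpler one.

The operator $H_v(\lambda)$ commutes with the inversion
$(\mathsf Pf)(x)=f(-x)$. Let $E_{\rm even}(\lambda)$ and $E_{\rm odd}(\lambda)$
be the bottoms of its spectrum on even and on odd functions, and put
\[
 S_v(\lambda)=E_{\rm odd}(\lambda)-E_{\rm even}(\lambda).
\]
Let $\phi$ be a normalized ground state of $h_v(\lambda)$. For our potential
and large $\lambda$ it is unique up to a phase. The magnetic translations
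$(\mathsf T_af)(x)=e^{-\frac{ib\lambda}2x\wedge a}f(x-a)$ commute with the
kinetic energy, and the hopping coefficient is
\begin{equation}\label{eq:rho}
 \rho_\lambda=\lambda^2\ip{\phi^L}{v^L\phi^R},
 \qquad \phi^L=\mathsf T_{-d}\phi,\qquad \phi^R=\mathsf P\phi^L .
\end{equation}
It does not depend on the phase of $\phi$.

\begin{theorem}[{The fixed-potential theorem, \cite[Theorem 1.1]{BFGHSW}}]
\label{thm:main}
For every $b>0$ there is a nonradial $v\in C_c^\infty(\R^2;[-1,0])$ with the
following properties for every $L\ge L_0:=22/b$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.5em]
\item $E_0(\lambda_j)=E_1(\lambda_j)$ along a sequence $\lambda_j\to\infty$.
Whenever $\lambda$ is large and $E_0(\lambda)=E_1(\lambda)$, the ground
eigenspace has dimension two and is spanned by an even and an odd function.
\item $\rho_\lambda$ vanishes along a sequence of couplings tending to
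infinity.
\item As $\lambda\to\infty$, the ground state switches between even and odd
infinitely many times.
\end{enumerate}
\end{theorem}

\medskip\noindent\textbf{Idea of the construction.}
The hopping coefficient is a Hermitian form in the source $v\phi$, and its
kernel oscillates on the scale $1/\lambda$. If the source consisted of two
point masses at mirror-image points $p_\pm$, the form would be essentially a
multiple of $\cos(\lambda\Phi_*)$ for a constant $\Phi_*>0$. A fixed bump does
not look like a point for all large $\lambda$. However, the theorem only asks
for \emph{some} large $\lambda$, so we may use different bumps for different
ranges of $\lambda$. We take
\[
 v=v^\circ-\sum_nq_n,
\]
where $v^\circ$ is a radial core and $q_n$ is a pair of bumps of width about
$\delta_n=2^{-n^2}$ and height $\delta_n^n$. These bumps are set back from
$p_\pm$ by about $\delta_n$, away from both the core and the other well. Let
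$1/\delta_{n-1}\ll\lambda\ll1/\delta_n$. The earlier pairs are then damped by
$e^{-\lambda\delta_{n-1}}$, the later pairs are too shallow to matter, and the
$n$th pair is pointlike. Moreover, the bumps change the ground state by much
less than its value at $p_\pm$, even in the plain $L^2$ norm. This disposes of
all scattering by the bumps in one line.

\medskip\noindent\textbf{Relation to earlier proofs.}
Sophons, the observation that a small enough sophon does not feel the
oscillation, and the two-source formula \eqref{eq:hopping} come from
\cite{FSW-PNAS,FSW-absence}. From \cite{BFGHSW} we take the one-sided placement
of two reflected perturbations, which makes the two cross terms dominant, the
comparison of errors with a positive envelope, and the dilation argument for
continuity. Superposing bumps at separated scales is the classical
gliding-hump device. (The authors of \cite{BFGHSW} also mention an earlier
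example of their own, which they do not describe and which we have not seen.)

In \cite{BFGHSW} the perturbations are cusps with log-flat profiles. Their
analysis uses Laplace expansions of the Landau kernel and their complex
continuation, steepest descent through a Lambert-$W$ saddle, weighted
resolvent and elliptic estimates, and a comparison of nine actions. None of
these is needed here. Besides basic spectral theory, we use the maximum
principle, the spectrum of the harmonic oscillator, and Mehler's formula.

\medskip\noindent\textbf{Organization of the paper.}
The potential is defined in Section~\ref{sec:construction}, and its ground
state is studied in Section~\ref{sec:one-well}. Section~\ref{sec:reduction}
expresses $\rho_\lambda$ through the source and $S_v$ through $\rho_\lambda$.
Section~\ref{sec:crossings} derives the cosine law and Theorem~\ref{thm:main}.

\begin{remark}
Our cosine law holds on a sequence of long intervals. In addition to
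Theorem~\ref{thm:main}, \cite{BFGHSW} obtains such a law for \emph{all} large
$\lambda$, and hence a sequence of asymptotically equally spaced crossings.
Appendix~\ref{app:spacing} recovers this with a different perturbation. The
proof of Theorem~\ref{thm:main} does not use the appendix.
\end{remark}

\section{Construction of the potential}\label{sec:construction}

\subsection{Scaling and notation}
Let $\beta=2/b$. The substitution $x=\beta y$ turns the problem with data
$(b,v,\lambda,L)$ into the one with data
$(2,v(\beta\,\cdot),\beta\lambda,L/\beta)$, up to a common factor $\beta^{-2}$
in the operators and in $\rho_\lambda$. We therefore assume
\[
 b=2,\qquad L\ge11,\qquad D:=2L-4\ge18,
\]
and write $\HL=(P-\lambda x^\perp)^2\ge0$. The coupling $\lambda$ is always
large. Constants may depend on $v$ and $L$, but not on $\lambda$ or on the
index $n$ below. Unlabelled norms are $L^2$ norms, and inner products are
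conjugate-linear in the first entry. Radial functions are also regarded as
functions of $r=|x|$.

\subsection{The core and the bumps}
Fix a smooth radial function $v^\circ$ with
\[
 v^\circ(x)=3|x|^2-1\quad(|x|\le\tfrac12),\qquad
 -\tfrac14\le v^\circ(x)\le0\quad(|x|\ge\tfrac12),\qquad
 v^\circ(x)=0\quad(|x|\ge1).
\]
Let $p_\pm=(2,\pm2)$, and fix a nonzero $\chi\in C_c^\infty(\R^2;[0,1])$
supported in $[-2,-1]\times[3,4]$. For $n\ge2$ set
\[
 \delta_n=2^{-n^2},\qquad a_n=\delta_n^n,\qquad
 q_n^+(x)=a_n\,\chi\Bigl(\frac{x-p_+}{\delta_n}\Bigr),\qquad
 q_n^-(x_1,x_2)=q_n^+(x_1,-x_2).
\]
The potential, which involves neither $\lambda$ nor $L$, is
\begin{equation}\label{eq:v}
 v=v^\circ-q,\qquad q=\sum_{n\ge2}q_n,\qquad q_n=q_n^++q_n^-.
\end{equation}
Since $\norm{q_n}_{C^k}\le C_k\delta_n^{n-k}$, the series converges in every
$C^k$, and $0\le q\le\frac14$. On $\supp q_n^\pm$ we have
\begin{equation}\label{eq:geometry}
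 x_1\le2-\delta_n,\qquad \pm x_2\ge2,\qquad |x|^2\ge8+4\delta_n,\qquad
 |x-p_\pm|\le5\delta_n .
\end{equation}
Hence $v\in C_c^\infty(\R^2;[-1,0])$, $v$ is nonradial, and
$\supp v\subset\{x_1\le2\}$.

\subsection{The coupling windows}
The mass of each bump in the $n$th pair, and the interval on which this pair
will dominate, are
\[
 M_n=\int q_n^\pm=2^{-n^3-2n^2}\int\chi,
 \qquad
 I_n=\Bigl[\frac{n^4}{\delta_{n-1}},\ \frac1{n\delta_n}\Bigr].
\]
The ratio of the endpoints is $2^{2n-1}/n^5$, so both the left endpoint and
the length of $I_n$ tend to infinity.

\begin{lemma}[Separation of scales]\label{lem:scales}
As $n\to\infty$, uniformly for $\lambda\in I_n$, we have $\lambda\delta_n\to0$
and
\[
 e^{-\lambda}+\lambda^2a_n^2+\sum_{k\ne n}a_ke^{-\lambda\delta_k}=o(M_n).
\]
\end{lemma}

\begin{proof}
We have $\lambda\delta_n\le1/n$, $e^{-\lambda}\le e^{-n^4}$ and
$\lambda^2a_n^2\le2^{2n^2-2n^3}$. The terms with $k<n$ add up to at most
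$e^{-n^4}$, and those with $k>n$ to at most $2\cdot2^{-(n+1)^3}$.
\end{proof}

\section{The one-well ground state}\label{sec:one-well}

We prove two lemmas, one spectral and one pointwise, and apply them to the
ground state of $h_v$. Both are used again for the double well.

\subsection{Quasimodes}
On the disc $|x|\le\frac12$, the operators $h_{v^\circ}$ and $h_v$ agree with
\[
 H^{\rm osc}=\HL+\lambda^2(3|x|^2-1)
 =-\Delta+4\lambda^2|x|^2+2i\lambda\partial_\vartheta-\lambda^2,
\]
where $\vartheta$ is the polar angle. This is a harmonic oscillator plus a
multiple of the angular momentum. Its eigenvalues are
$-\lambda^2+4\lambda(2k+|l|+1)-2\lambda l$ with $k\ge0$ and $l\in\mathbb Z$.
The lowest is $-\lambda^2+4\lambda$, with normalized eigenfunction
\[
 \gamma(x)=(2\lambda/\pi)^{1/2}e^{-\lambda|x|^2},
\]
and the next is $-\lambda^2+6\lambda$. Put $\Sigma=-\lambda^2+5\lambda$.

\begin{lemma}[From quasimodes to ground states]\label{lem:quasimode}
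Let $A$ be $h_{v^\circ}$, or $h_v$, or the restriction of $H_v$ to even or to
odd functions. Suppose that $u$ is a unit vector in its domain, that
$E\le\Sigma-2$, and that $\eps:=\norm{(A-E)u}\le1$. Then the spectrum of $A$
below $\Sigma$ consists of one simple eigenvalue $E_A$. If $\Pi$ is its
eigenprojection and $u_A=\Pi u/\norm{\Pi u}$, then
\[
 |E_A-E|\le\eps,\qquad \norm{u_A-u}\le\eps,\qquad
 |E_A-\ip u{Au}|\le\eps^2 .
\]
\end{lemma}

\begin{proof}
For real cutoffs with $\sum\theta_j^2=1$, the product rule gives the IMS
formula (cf.\ \cite[Section 3.1]{CFKS})
\[
 \ip f{Af}=\sum\ip{\theta_jf}{A\theta_jf}-\sum\norm{f\nabla\theta_j}^2 .
\]
Fix smooth radial $\theta,\tilde\theta$ with $\theta^2+\tilde\theta^2=1$,
$\theta=1$ for $|x|\le\frac14$, and $\theta=0$ for $|x|\ge\frac12$. In the
one-well cases let $f\perp\theta\gamma$. Then $\theta f\perp\gamma$, so the
energy of $\theta f$ is at least $(-\lambda^2+6\lambda)\norm{\theta f}^2$. On
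$\supp\tilde\theta$ the potential is at least $-\frac{13}{16}\lambda^2$. Hence
\begin{equation}\label{eq:IMS}
 \ip f{Af}\ge(-\lambda^2+6\lambda-C)\norm f^2\ge\Sigma\norm f^2 .
\end{equation}
For the double well, apply the formula to $H_v$ with the cutoffs
$\theta(x+d)$, $\theta(x-d)$ and $\tilde\theta(x+d)\tilde\theta(x-d)$. Let $f$
be even or odd, with $f\perp\mathsf T_{-d}(\theta\gamma)$. The first piece is
bounded as before, after a magnetic translation, and the second has the same
norm and energy by parity. So \eqref{eq:IMS} holds again. In each case one
linear condition was imposed, so the spectral subspace of $A$ for
$(-\infty,\Sigma)$ has dimension at most one.

By the spectral theorem $A$ has spectrum within $\eps$ of $E$. This gives
$E_A$ and the first bound. The rest of the spectrum is at distance at least
$2$ from $E$, so $\norm{u_A-u}\le2\norm{u-\Pi u}\le\eps$. The last bound is
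Temple's inequality. Indeed, with $\bar E=\ip u{Au}$, the inequality
$\ip{(A-E_A)u}{(A-\Sigma)u}\ge0$ reads
\[
 (\bar E-E_A)(\Sigma-\bar E)\le\norm{(A-\bar E)u}^2 .
\]
The right side is at most $\eps^2$, while $\bar E\ge E_A$ and
$\Sigma-\bar E\ge1$.
\end{proof}

\subsection{Radial tails}

\begin{lemma}[Gaussian barriers]\label{lem:barriers}
Let $r_0\ge\lambda^{-1/2}$. Let $f\not\equiv0$ be a smooth, real, radial
function on $\{|x|\ge r_0\}$ that tends to zero at infinity and solves
$\Delta f=Uf$, where $\lambda^2|x|^2\le U\le5\lambda^2|x|^2$. Then $f$ has no
zeros, and
\begin{equation}\label{eq:barriers}
 e^{-2\lambda(R^2-r^2)}\le\frac{f(R)}{f(r)}\le e^{-\lambda(R^2-r^2)/2}
 \qquad(r_0\le r\le R).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f(r_0)\ge0$. Since $U>0$, the maximum principle for $-\Delta+U$
gives $f\ge0$. We have
$\Delta e^{-\kappa|x|^2/2}=(\kappa^2|x|^2-2\kappa)e^{-\kappa|x|^2/2}$. So
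$f(r)e^{-\kappa(|x|^2-r^2)/2}$ is a supersolution on $\{|x|\ge r\}$ for
$\kappa=\lambda$, and a subsolution for $\kappa=4\lambda$. Both agree with $f$
on $|x|=r$ and at infinity, so $f$ lies between them. Taking $r=r_0$ and using
$f\not\equiv0$, we see that $f>0$.
\end{proof}

\begin{proposition}[One-well ground states]\label{prop:one-well}
The operators $h_{v^\circ}$ and $h_v$ have simple isolated ground energies
$\mu^\circ$ and $\mu$, both equal to $-\lambda^2+4\lambda+o(1)$. Their
normalized ground states $\phi^\circ$ and $\phi$ can be chosen so that:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.5em]
\item $\norm{\phi-\phi^\circ}\le\lambda^2\norm{q\phi^\circ}$ and
$\norm{\phi-\gamma}\to0$;
\item $\phi^\circ$ is radial, and for $r\ge1$ it is positive and satisfies
\eqref{eq:barriers};
\item $m:=\phi^\circ(p_\pm)\ge e^{-16\lambda}$.
\end{enumerate}
\end{proposition}

\begin{proof}
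Apply Lemma~\ref{lem:quasimode} to $h_{v^\circ}$ with $u=\gamma$ and
$E=-\lambda^2+4\lambda$. The error $\lambda^2(v^\circ+1-3|x|^2)\gamma$ is
supported in $|x|\ge\frac12$, so its norm is exponentially small. We obtain
$\mu^\circ$, and a ground state $\phi^\circ$ exponentially close to $\gamma$.
In particular $(h_v-\mu^\circ)\phi^\circ=-\lambda^2q\phi^\circ$ is
exponentially small. A second application of the lemma, to $h_v$ with
$u=\phi^\circ$ and $E=\mu^\circ$, gives $\mu$, $\phi$ and (a).

The operator $h_{v^\circ}$ commutes with rotations, and on radial functions it
acts as the real operator $-\Delta+\lambda^2(|x|^2+v^\circ)$. Hence
$\phi^\circ=\Pi\gamma/\norm{\Pi\gamma}$ is a smooth, real, radial function in
$H^1(\R^2)$, and so it tends to zero at infinity. It solves
$\Delta\phi^\circ=U\phi^\circ$ with
\[
 U=\lambda^2r^2+\lambda^2(1+v^\circ)-4\lambda+o(1).
\]
For $r\ge r_0:=(2/\lambda)^{1/2}$ we have $6/\lambda\le1+v^\circ\le4r^2$, so
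$U$ satisfies the hypothesis of Lemma~\ref{lem:barriers}. Now
$\int_{|x|\ge r_0}\gamma^2=e^{-4}$ and $\norm{\phi^\circ-\gamma}\to0$. Thus
$\phi^\circ$ is not identically zero on $r\ge r_0$, and its constant sign
there is positive. This proves (b). The upper bound in \eqref{eq:barriers}
gives
\[
 e^{-4}+o(1)=\int_{|x|\ge r_0}(\phi^\circ)^2\le\frac\pi\lambda\,\phi^\circ(r_0)^2 ,
\]
so $\phi^\circ(r_0)\ge1$. As $|p_\pm|^2=8$, the lower bound gives (c).
\end{proof}

\section{Hopping formula and parity reduction}\label{sec:reduction}

\subsection{The Landau kernel}
Mehler's formula for the Landau Hamiltonian (see \cite{AHS78}) states that
\[
 e^{-t\HL}(x,w)=\frac{\lambda}{2\pi\sinh(2\lambda t)}
 \exp\Bigl(-\frac\lambda2\coth(2\lambda t)|x-w|^2-i\lambda\,x\wedge w\Bigr).
\]
Since $\mu<0$, integrating against $e^{t\mu}\dd t$ shows that $(\HL-\mu)^{-1}$
has the kernel $e^{-i\lambda x\wedge w}K(|x-w|)$, where
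\[
 K(r)=\frac1{4\pi}\int_0^\infty
 \exp\Bigl(\frac{\mu\tau}{2\lambda}-\frac\lambda2r^2\coth\tau\Bigr)
 \frac{\dd\tau}{\sinh\tau}.
\]
The eigenvalue equation for $\phi$ therefore reads
\begin{equation}\label{eq:source}
 \phi(x)=-\lambda^2\int e^{-i\lambda x\wedge w}K(|x-w|)\,(v\phi)(w)\dd w .
\end{equation}
The function $K$ is positive and decreases to zero, and $K(1)\le C$. Away from
the origin it is a radial solution of $(\HL-\mu)K=0$, that is,
$\Delta K=(\lambda^2r^2-\mu)K$. Since $0<-\mu<\lambda^2$,
Lemma~\ref{lem:barriers} shows that $K$ satisfies \eqref{eq:barriers} for
$r\ge1$. As $D\ge18$, it follows that
\begin{equation}\label{eq:KD}
 K(D)\le Ce^{-160\lambda}.
\end{equation}

\subsection{The two-source formula}
For integrable $f,g$ supported in $\{x_1\le2\}$, define
\[
 \cB(f,g)=\iint\overline{f(z)}\,g(w)\,K(|z+w-2d|)\,e^{i\lambda\Phi(z,w)}\dd z\dd w,
 \qquad \Phi(z,w)=2L(z_2-w_2)+z\wedge w .
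\]
This form is Hermitian because $\Phi(w,z)=-\Phi(z,w)$. We measure sources with
the weight
\[
 \omega(x)=e^{-\lambda D(2-x_1)},
\]
which is at most $1$ on $\{x_1\le2\}$.

\begin{proposition}[Hopping as a Hermitian form]\label{prop:hopping}
We have
\begin{gather}
 \rho_\lambda=-\lambda^4\,\cB(v\phi,v\phi),\label{eq:hopping}\\
 |\cB(f,g)|\le K(D)\,\norm{\omega f}_{L^1}\norm{\omega g}_{L^1}.
 \label{eq:B-bound}
\end{gather}
If $f$ and $g$ are both supported in $\{x_2\ge2\}$, or both in
$\{x_2\le-2\}$, then \eqref{eq:B-bound} holds with an extra factor
$e^{-8\lambda}$.
\end{proposition}

\begin{proof}
With $z=x+d$, the definition \eqref{eq:rho} becomes
\[
 \rho_\lambda=\lambda^2\int\overline{(v\phi)(z)}\,e^{2i\lambda Lz_2}\phi(2d-z)\dd z .
\]
Inserting \eqref{eq:source} gives \eqref{eq:hopping}. For $z_1,w_1\le2$,
\[
 |z+w-2d|^2\ge D^2+2D(2-z_1)+2D(2-w_1)+(z_2+w_2)^2 .
\]
So \eqref{eq:barriers} gives
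$K(|z+w-2d|)\le K(D)\,\omega(z)\omega(w)\,e^{-\lambda(z_2+w_2)^2/2}$, which
proves both bounds.
\end{proof}

\subsection{The two low eigenvalues}

\begin{proposition}[Parity reduction]\label{prop:reduction}
For all large $\lambda$, the spectrum of $H_v$ below $\Sigma$ consists of
$E_{\rm even}$ and $E_{\rm odd}$, each a simple eigenvalue in its parity
sector. Moreover,
\begin{equation}\label{eq:reduction}
 S_v(\lambda)=-(2+o(1))\rho_\lambda+\cO\bigl(\lambda^8K(D)^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
The supports of $v^L$ and $v^R$ are at least $D$ apart, so \eqref{eq:source}
gives $|\phi^L|\le C\lambda^2K(D)$ on $\supp v^R$. Put $\eta=\lambda^4K(D)$,
which tends to zero by \eqref{eq:KD}. Since
$(H_v-\mu)\phi^L=\lambda^2v^R\phi^L$, we get
\[
 \norm{(H_v-\mu)\phi^L}=\cO(\eta),\qquad
 \ip{\phi^L}{(H_v-\mu)\phi^L}=\cO(\eta^2).
\]
The same holds for $\phi^R$ by inversion. The off-diagonal element
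$\ip{\phi^L}{(H_v-\mu)\phi^R}$ equals $\rho_\lambda$, which is real by
\eqref{eq:hopping}. The overlap $s=\ip{\phi^L}{\mathsf P\phi^L}$ is real, and
$s\to0$ because $\norm{\phi-\gamma}\to0$. Thus the even and odd unit vectors
$u_\pm=(\phi^L\pm\phi^R)/\sqrt{2(1\pm s)}$ satisfy
\[
 \norm{(H_v-\mu)u_\pm}=\cO(\eta),\qquad
 \ip{u_\pm}{H_vu_\pm}=\mu\pm\frac{\rho_\lambda}{1\pm s}+\cO(\eta^2).
\]
Lemma~\ref{lem:quasimode}, applied in each sector with $E=\mu$, gives the
first assertion and $S_v=-2\rho_\lambda/(1-s^2)+\cO(\eta^2)$.
\end{proof}

\section{Sign changes and exact crossings}\label{sec:crossings}

\subsection{The cosine law on the windows}
For $\lambda\in I_n$, define the frequency and the positive envelope
\[
 \Phi_*=\Phi(p_+,p_-)=8(L-1),\qquad
 \mathfrak a_\lambda=2\lambda^4m^2M_n^2K(D).
\]

\begin{theorem}[Hopping and splitting asymptotics]\label{thm:cosine}
As $n\to\infty$, uniformly for $\lambda\in I_n$,
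\[
 \rho_\lambda=-\mathfrak a_\lambda\bigl[\cos(\lambda\Phi_*)+o(1)\bigr],
 \qquad
 S_v(\lambda)=2\mathfrak a_\lambda\bigl[\cos(\lambda\Phi_*)+o(1)\bigr].
\]
\end{theorem}

\begin{proof}
\emph{Step 1: only the $n$th pair contributes to the source.} We claim that
\begin{equation}\label{eq:claim}
 \norm{\omega\,(v\phi+mq_n)}_{L^1}=o(mM_n).
\end{equation}
By \eqref{eq:geometry} and \eqref{eq:barriers}, both $\omega$ and
$\phi^\circ/m$ lie between $0$ and $e^{-\lambda\delta_k}$ on $\supp q_k$.
Lemma~\ref{lem:scales} therefore gives
\begin{equation}\label{eq:sizes}
 \norm{(q-q_n)\phi^\circ}_{L^\infty}=o(mM_n),\qquad
 \norm{q\phi^\circ}\le Cma_n,\qquad \norm{\omega q}\le Ca_n .
\end{equation}
Now write
\[
 v\phi+mq_n=v^\circ\phi-q(\phi-\phi^\circ)-(q-q_n)\phi^\circ-q_n(\phi^\circ-m).
\]
On the core $\omega\le e^{-18\lambda}$. On $\supp q_n$ we have
$0\le|x|^2-8\le C\delta_n$, so $|\phi^\circ-m|\le Cm\lambda\delta_n$ there by
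\eqref{eq:barriers}. Together with Proposition~\ref{prop:one-well} and
\eqref{eq:sizes}, this bounds the four terms:
\begin{align*}
 \norm{\omega v^\circ\phi}_{L^1}&\le Ce^{-18\lambda}\le Cme^{-\lambda},\\
 \norm{\omega q(\phi-\phi^\circ)}_{L^1}
   &\le\norm{\omega q}\cdot\lambda^2\norm{q\phi^\circ}\le Cm\lambda^2a_n^2,\\
 \norm{\omega(q-q_n)\phi^\circ}_{L^1}&=o(mM_n),\\
 \norm{\omega q_n(\phi^\circ-m)}_{L^1}&\le Cm\lambda\delta_nM_n .
\end{align*}
Each is $o(mM_n)$ by Lemma~\ref{lem:scales}, which proves \eqref{eq:claim}.
Since $\norm{\omega q_n}_{L^1}\le2M_n$, Proposition~\ref{prop:hopping} yields
\begin{equation}\label{eq:one-pair}
 \rho_\lambda=-\lambda^4m^2\,\cB(q_n,q_n)+o(\mathfrak a_\lambda).
\end{equation}

\emph{Step 2: the $n$th pair is pointlike.} By Proposition~\ref{prop:hopping},
$|\cB(q_n^\pm,q_n^\pm)|\le e^{-8\lambda}M_n^2K(D)$. For the cross term, let
$z\in\supp q_n^+$ and $w\in\supp q_n^-$. Since $|p_++p_--2d|=D$,
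\eqref{eq:geometry} gives
\[
 0\le|z+w-2d|^2-D^2\le C\delta_n,\qquad |\Phi(z,w)-\Phi_*|\le C\delta_n .
\]
As $\lambda\delta_n\to0$, \eqref{eq:barriers} shows that the kernel of $\cB$
equals $K(D)(e^{i\lambda\Phi_*}+o(1))$ at all such points. The other cross
term is the complex conjugate, so
\[
 \cB(q_n,q_n)=2M_n^2K(D)\bigl[\cos(\lambda\Phi_*)+o(1)\bigr].
\]
With \eqref{eq:one-pair}, this is the formula for $\rho_\lambda$.

\emph{Step 3: the splitting.} For large $n$ we have $mM_n\ge e^{-17\lambda}$,
by Proposition~\ref{prop:one-well}(c) and Lemma~\ref{lem:scales}. Hence
\eqref{eq:KD} gives
$\lambda^8K(D)^2/\mathfrak a_\lambda\le C\lambda^4e^{34\lambda-160\lambda}\to0$,
and the formula for $S_v$ follows from \eqref{eq:reduction}.
\end{proof}

\subsection{Completion of the proof}

\begin{lemma}[Continuity]\label{lem:continuity}
$S_v(\lambda)$ and $\rho_\lambda$ are continuous for large $\lambda$.
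\end{lemma}

\begin{proof}
For real $V\in C_c^\infty(\R^2)$, the unitary dilation by $\sqrt\lambda$
preserves parity and transforms $\lambda^{-1}(\HL+\lambda^2V)$ into
\[
 (P-x^\perp)^2+\lambda V(x/\sqrt\lambda).
\]
This is a fixed self-adjoint operator plus a bounded one that is
norm-continuous in $\lambda$. Taking $V=v^L+v^R$ shows that $E_{\rm even}$ and
$E_{\rm odd}$ are continuous. For $V=v$, the projection onto the simple
isolated ground state is norm-continuous. Dilations and $\mathsf T_{-d}$ are
strongly continuous in $\lambda$. So the phase of $\phi$ can be chosen locally
to make $\phi^L$ and $\phi^R$ continuous in $L^2$, and \eqref{eq:rho} is
continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $v$ from \eqref{eq:v} and fix $L\ge11$. For large $n$, the window $I_n$
contains two consecutive points of the form $k\pi/\Phi_*$, $k\in\mathbb N$. At
such a point $S_v$ and $-\rho_\lambda$ have the sign $(-1)^k$, by
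Theorem~\ref{thm:cosine}. The ground state there is even for even $k$ and odd
for odd $k$, which proves (iii). By Lemma~\ref{lem:continuity}, each of
$\rho_\lambda$ and $S_v$ has a zero in every such window. This proves (ii).
Finally, Proposition~\ref{prop:reduction} shows that $E_1-E_0=|S_v|$ for all
large $\lambda$. It also shows that when this gap vanishes, the ground
eigenspace is spanned by one even and one odd function. This proves (i).
\end{proof}

\appendix
\section{A variant with equally spaced crossings}\label{app:spacing}

Sections~\ref{sec:one-well} and~\ref{sec:reduction} and
Lemma~\ref{lem:continuity} use only that $q\in C_c^\infty(\R^2;[0,\frac14])$
is supported in $\{x_1\le2,\ |x_2|\ge2\}$. Here we choose a $q$ whose Laplace
transform is an explicit product. Its profile comes from the classical
construction of test functions by infinite convolution
\cite[Section 1.3]{Hor}.

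\begin{proposition}[Cosine law for all large couplings]
There is such a $q$ for which, for every $L\ge11$ and as $\lambda\to\infty$,
\[
 \rho_\lambda=-\mathfrak a_\lambda[\cos\Theta(\lambda)+o(1)],\qquad
 S_v(\lambda)=2\mathfrak a_\lambda[\cos\Theta(\lambda)+o(1)],
\]
with some $\mathfrak a_\lambda>0$ and $\Theta'(\lambda)\to\Phi_*$. In
particular, each of $\rho_\lambda$ and $S_v$ has a sequence of zeros whose
spacing tends to $\pi/\Phi_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: the profile.} Let $\ell_j=2^{-2^j}$, $j\ge0$. The convolution of
the uniform probability measures on the intervals $[0,\ell_j]$ is supported in
$[0,1]$ and has Laplace transform
\[
 G(\zeta)=\prod_{j\ge0}\frac{1-e^{-\ell_j\zeta}}{\ell_j\zeta}.
\]
On $\Rea\zeta\ge0$ the $j$th factor is bounded by $\min(1,2/|\ell_j\zeta|)$.
So $G$ decays faster than every power there, and the measure has a smooth
density $g$. Splitting off the factor $j=0$, whose density is bounded, gives
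$e^{-\lambda t}g(t)\le C\lambda G(\lambda)$. In any sector
$|\arg\zeta|\le\alpha<\pi/2$ the product has no zeros, and for large $|\zeta|$
\[
 \Bigl|\frac{\zeta G'(\zeta)}{G(\zeta)}\Bigr|
 \le\sum_j\Bigl|\frac{\ell_j\zeta}{e^{\ell_j\zeta}-1}-1\Bigr|
 \le C\sum_j\min(1,\ell_j|\zeta|)\le C\log\log|\zeta| .
\]
Hence, for fixed $c$ with $\Rea c>0$,
\begin{equation}\label{eq:G}
 G(\lambda)=e^{-o(\lambda)},\qquad |G(c\lambda)|=\lambda^{o(1)}G(\lambda),
 \qquad \frac{\mathrm d}{\mathrm d\lambda}\arg G(c\lambda)\to0 .
\end{equation}

\emph{Step 2: the source.} The maps
$z_\pm(t_1,t_2)=p_\pm+t_1(-1,\pm2)+t_2(-1,\pm3)$ preserve area. Set
$q=q^++q^-$, where $q^\pm(z_\pm(t_1,t_2))=a\,g(t_1)g(t_2)$ and $a>0$ is so
small that $q\le\frac14$. On $\supp q^\pm$ we have $x_1=2-t_1-t_2$ and
$|x|^2\ge8+4(t_1+t_2)$, so $\omega$ and $\phi^\circ/m$ are at most
$e^{-\lambda(t_1+t_2)}$. With $M=G(\lambda)^2$, it follows that
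\[
 \norm{\omega q}\le C\lambda^2M,\qquad \norm{q\phi^\circ}\le C\lambda^2mM,
 \qquad \norm{\omega q\phi^\circ}_{L^1}\le CmM .
\]
Since $v\phi+q\phi^\circ=v^\circ\phi-q(\phi-\phi^\circ)$,
Proposition~\ref{prop:one-well} gives
\[
 \norm{\omega(v\phi+q\phi^\circ)}_{L^1}
 \le Cme^{-\lambda}+C\lambda^6mM^2\le CmM/\lambda .
\]
By Proposition~\ref{prop:hopping},
\begin{equation}\label{eq:cross}
 \rho_\lambda=-2\lambda^4\Rea\cB(q^+\phi^\circ,q^-\phi^\circ)
 +\cO\bigl(\lambda^3m^2M^2K(D)\bigr).
\end{equation}

\emph{Step 3: the cross term.} Let $J(r)=\int_0^r\sqrt{1+\tau^2}\dd\tau$. For
$f=\phi^\circ$ or $f=K$, and $r\ge1$, put $y=-f'/f$. Then
$\lambda r\le y\le4\lambda r$ by \eqref{eq:barriers}, and $y'=y^2-y/r-U$ with
$U=(\lambda J')^2+\cO(\lambda)$. Therefore, uniformly for $r\ge1$,
\[
 (y-\lambda J')'=(y+\lambda J')(y-\lambda J')+\cO(\lambda).
\]
Here $y+\lambda J'\ge\lambda$, and $y-\lambda J'$ grows at most linearly in
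$r$. Integrating from infinity gives $y=\lambda J'+\cO(1)$.

For $t\in[0,1]^4$ write $|t|=\sum t_j$, $z=z_+(t_1,t_2)$ and $w=z_-(t_3,t_4)$.
We obtain
\[
 \phi^\circ(z)\phi^\circ(w)K(|z+w-2d|)e^{i\lambda\Phi(z,w)}
 =m^2K(D)e^{i\lambda\Phi_*}\,e^{-\lambda\psi(t)+\cO(|t|)},
\]
where $\psi$ is $J(|z|)+J(|w|)+J(|z+w-2d|)-i\Phi(z,w)$ minus its value at
$t=0$. The function $\psi$ is smooth and independent of $\lambda$. It
satisfies $\Rea\psi\ge|t|$, because $|z|,|w|\ge|p_\pm|$ and
$|z+w-2d|\ge D+|t|$. So the numbers $c_j=\partial_j\psi(0)$ have
$\Rea c_j\ge1$, and the last exponential differs from
$e^{-\lambda\sum c_jt_j}$ by at most
\[
 C(|t|+\lambda|t|^2)e^{-\lambda|t|}\le C\lambda^{-1}e^{-\lambda|t|/2}.
\]
Integrate against $a^2\prod g(t_j)$ and put
$Z(\lambda)=\prod_{j=1}^4G(c_j\lambda)$. Then \eqref{eq:cross} becomes
\[
 \rho_\lambda=-2a^2\lambda^4m^2K(D)
 \Bigl[\Rea\bigl(e^{i\lambda\Phi_*}Z(\lambda)\bigr)
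 +\cO\bigl(G(\lambda/2)^4/\lambda\bigr)\Bigr].
\]
By \eqref{eq:G} the error is at most $\lambda^{-1+o(1)}|Z|$. This is the
asserted formula for $\rho_\lambda$, with
$\mathfrak a_\lambda=2a^2\lambda^4m^2K(D)|Z|$ and
$\Theta=\lambda\Phi_*+\arg Z$. Since $m^2|Z|\ge e^{-34\lambda}$, the formula
for $S_v$ follows from \eqref{eq:reduction} and \eqref{eq:KD}.
\end{proof}

\end{document}
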